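# General fidelity limit for lossy and assisted quantum coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the probability that a quantum source code passes a letter-by-letter test of its output. The bound holds for every finite-dimensional memoryless source, for arbitrary encoders and decoders, and for any budget of qubits, bits and entanglement. It gives an exponential strong converse to the unassisted quantum rate-distortion theorem, with an exponent quadratic in the rate deficit. It also gives an exponential strong converse for block fidelity throughout the resource trade-off when randomness is shared, including the visible coding of mixed states.

## I. Encoding, decoding and testing

A source code must carry quantum signals through a channel too small to hold them, and one would like to know how good the delivered copy can be. Let a source emit independent copies of a state $\sigma$ of two finite-dimensional systems $X$ and $A$. A referee keeps $X^n$, Alice receives $A^n$, and Bob must produce $B^n$.

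For an ensemble of signals, $X$ holds the label of the signal. The coding is *blind* if $A$ holds the signal and *visible* if $A$ holds a copy of the label. If instead $X$ purifies $A$, we obtain the transmission of entanglement and the simulation of a channel on a memoryless input.

Logarithms are natural. A *code with rates* $(c,q,E)$ works as follows. Alice and Bob share a pure state of $A_0B_0$ with Schmidt rank at most $e^{nE}$. Alice applies an arbitrary instrument, producing a classical message $k$ with at most $e^{nc}$ values and a quantum message $M$ of dimension at most $e^{nq}$. Bob then applies an arbitrary channel:
$$A^nA_0\longrightarrow (k,M),\qquad (k,M)\,B_0\longrightarrow B^n .$$
All of this may depend on unlimited shared randomness, independent of the source and hidden from the referee. The code is *unassisted* if $c=E=0$ and no randomness is shared. The rates will enter through the vector
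$$y=(c+2q,\;q+E,\;c+q+E).$$

Let $\xi$ be the final state of $X^nB^n$. The referee may judge it in two ways. The first is the block fidelity with a target state $\tau$ of $XB$,
$$F=\big\|\sqrt{\xi}\sqrt{\tau^{\otimes n}}\big\|_1^2 .$$
For an ensemble, the average fidelity $\overline F$ satisfies $F\le\overline F\le\sqrt F$. The second way is more lenient. The referee measures a distortion observable $H$ on each pair $X_iB_i$ and adds the results. With $H_n=\sum_iH_i$, the code passes at level $\Delta$ with probability
$$P(\Delta)=\Pr\nolimits_\xi\,[H_n\le n\Delta].$$
For pure signals $\pi_j$ and $H=\sum_j|j\rangle\langle j|\otimes(1-\pi_j)$, the observable $H_n$ counts the wrong letters, and $P(0)=\overline F$.

Barnum, Fuchs, Jozsa and Schumacher [1] treated this last case. They showed that a $d$-dimensional channel allows only $\overline F<6\eta$, where $\eta$ is the sum of the $d$ largest eigenvalues of the average signal. Hence the fidelity tends to zero below the Schumacher rate [2], whatever the decoder. Winter [3] gave another proof. Hayashi [4] obtained the sharp bound $\overline F\le\eta$ and the corresponding exponents.

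For mixed signals, Kuroiwa [5] recently proved an exponential strong converse for the block fidelity of blind coding, over the whole qubit–entanglement region. For visible coding the optimal rate is known [6]. Khanian [7] obtained a Rényi-type bound there, and a "pretty strong" converse for a special class of states.

The lenient criterion belongs to quantum rate-distortion theory [8]. Optimal rates for the expected distortion are known as regularized formulas [9,10], and tight converse bounds on $P(\Delta)$ are known when entanglement is free [11]. To our knowledge, no strong converse has been available for general quantum sources when entanglement is absent or limited. A code below the rate-distortion function might therefore have passed the test half of the time. Our aim is to exclude this, and to do so for all three resources at once.

> **Theorem.** For each source and output system there is a closed convex set $\mathcal L$ of pairs $(\tau,x)$, $x\in\mathbb R^3$, defined in Sec. II, with the following properties. Fix rates $(c,q,E)$.
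>
> (a) If $(\tau,y)\in\mathcal L$, then for every $\delta>0$ there are codes with rates $(c+\delta,q+\delta,E+\delta)$ and $F\to1$. Otherwise there is $\kappa>0$ such that $F\le e^{-\kappa n}$ for all $n$ and all codes with rates $(c,q,E)$.
>
> (b) If $(\tau,y)\in\mathcal L$ for some $\tau$ with $\operatorname{Tr}H\tau\le\Delta$, then for every $\delta>0$ there are codes with rates $(c+\delta,q+\delta,E+\delta)$, using no shared randomness, with $P(\Delta+\delta)\to1$. Otherwise there are $\delta,\kappa>0$ such that $P(\Delta+\delta)\le e^{-\kappa n}$ for all $n$ and all codes with rates $(c,q,E)$.
>
> (c) Let $Q(\Delta)$ be the unassisted rate-distortion function, and let $\Delta$ exceed the least distortion attainable by any channel $A\to B$. There is $C<\infty$ such that, for all $n$, every unassisted code with $q<Q(\Delta)$ obeys
> $$P(\Delta)\le\exp\!\big[-n\,(Q(\Delta)-q)^2/C\big].$$

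The proof changes the measure by an exponential tilt, as in classical strong converses [12]. Tilted states and low-degree polynomials also appear in the recent strong converses for channel capacities [13].

The closest work in method concerns entanglement cost [14]. There it is shown that correlations between letters do not lower the cost, and a strong converse follows by testing a sample of the letters. We need an analogous fact about correlations, which the Appendix proves by a different route. Our setting has two further difficulties: classical messages are charged, and conditioning on success alters the referee's marginal, which no code can do.

## II. Costs and filters

Let $\psi_{RA}$ purify $\sigma_A$, with $R$ chosen so that $\rho=\psi_R$ is invertible, and put $\rho_n=\rho^{\otimes n}$. There is a channel $\mathcal P:R\to X$ with $\sigma=\mathcal P(\psi)$. (Identity maps are left implicit.) Running a code on $\psi^{\otimes n}$ gives a state $\zeta$ of $R^nB^n$ with $\zeta_{R^n}=\rho_n$ and $\xi=\mathcal P^{\otimes n}(\zeta)$.

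An *$n$-letter vector* is a unit vector $\varphi$ of $R^nB^nA'B'$. Here $A'$ and $B'$ are arbitrary finite-dimensional systems, which represent what Alice and Bob discard. Write $\tilde B=B^nB'$, and let $\bar\varphi=\frac1n\sum_i\varphi_{R_iB_i}$ be the average letter. We do not require $\varphi_{R^n}=\rho_n$. Instead we charge for a wrong marginal, through the cost vector $h=(h_1,h_2,h_3)$:
$$
\begin{aligned}
h_1(\varphi)&=D(\varphi_{R^n\tilde B}\,\|\,\rho_n\otimes\varphi_{\tilde B})&&=S(\tilde B)-S(A')+\ell,\\
h_2(\varphi)&=S(\tilde B),\\
h_3(\varphi)&=S(\tilde B)+D(\varphi_{R^n}\|\rho_n)&&=S(\tilde B)-S(R^n)+\ell .
\end{aligned}\tag{1}
$$
Here $S$ is the entropy, $D$ the relative entropy, and $\ell=-n\operatorname{Tr}\bar\varphi_R\ln\rho$. We note the following.

- The costs are nonnegative and add under tensor products.
- $h_2\le h_3$, and $h_1\le2h_3$ because $I(R^n{:}\tilde B)\le2S(\tilde B)$.
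- $h_1\le D(\varphi_{R^n\tilde B}\|\rho_n\otimes\beta)$ for every state $\beta$ of $\tilde B$.

Define
$$
\begin{aligned}
\mathcal K&=\text{closure of }\{(\bar\varphi,x):\ n\ge1,\ \varphi\text{ an $n$-letter vector},\ x\ge h(\varphi)/n\},\\
\mathcal L&=\{(\mathcal P(\omega),x):\ (\omega,x)\in\mathcal K,\ \omega_R=\rho\}.
\end{aligned}
$$
Inequalities between vectors are componentwise. Tensor products realize rational convex combinations, so $\mathcal K$ and $\mathcal L$ are convex. The set $\mathcal L$ is closed because $\omega$ ranges over a compact set. Both sets are stable under increasing $x$.

We next ask how the costs respond to an operator on $R^nB^n$. For an operator $a$ on $R^n$ let
$$|a|=\max\{\|a\|,\|\rho_n^{-1/2}a\rho_n^{1/2}\|\},$$
so that $a\rho_na^\dagger\le|a|^2\rho_n$. For $K$ on $R^nB^n$ define the projective norm
$$\|K\|_*=\min\Big\{\sum_j|a_j|\,\|b_j\|:\ K=\sum_ja_j\otimes b_j\Big\}.$$
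It dominates the operator norm and equals 1 on the identity. It is submultiplicative under products and under tensor products of blocks of letters.

> **Filter lemma.** Let $\varphi'=K\varphi/\|K\varphi\|$ and $\Lambda=\ln(\|K\|_*/\|K\varphi\|)$.
>
> (i) Let $Y$ be one of $R^n$, $A'$, $\tilde B$, and let $S_\alpha$ be the Rényi entropy. For $\frac12\le\alpha<1<\alpha'$,
> $$S_{\alpha'}(\varphi_Y)-\frac{2\alpha'\Lambda}{\alpha'-1}\le S(\varphi'_Y)\le S_\alpha(\varphi_Y)+\frac{2\alpha\Lambda}{1-\alpha}.$$
> (ii) If $\varphi_{R^n}\le\lambda\rho_n$, then $D(\varphi'_{R^n}\|\rho_n)\le\ln\lambda+2\Lambda$.
>
> (iii) If $\varphi_{R^n\tilde B}\le\lambda\,\rho_n\otimes\beta$ for a state $\beta$, then $h_1(\varphi')\le\ln\lambda+2\Lambda$.

For (i), regard $\varphi$ as a matrix between $Y$ and its complement. Each $a_j\otimes b_j$ acts by left and right multiplication, so the Schatten norms obey $\|\varphi'\|_p\le e^\Lambda\|\varphi\|_p$ for $p\ge1$. Now use $S_\alpha(\varphi_Y)=\frac{2\alpha}{1-\alpha}\ln\|\varphi\|_{2\alpha}$ and the fact that $S_\alpha$ decreases with $\alpha$.

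For (ii) and (iii), take an optimal decomposition, with terms $K_j=a_j\otimes b_j$ and weights $u_j=|a_j|\|b_j\|>0$. The Schwarz inequality gives
$$KZK^\dagger\le\|K\|_*\sum_ju_j^{-1}K_jZK_j^\dagger\qquad(Z\ge0).$$
Take $Z=\varphi_{R^n\tilde B}$. In case (ii), $\operatorname{Tr}_{\tilde B}K_jZK_j^\dagger\le\lambda u_j^2\rho_n$, so $\varphi'_{R^n}\le\lambda e^{2\Lambda}\rho_n$. In case (iii), the right side is at most
$$\lambda\|K\|_*\;\rho_n\otimes\sum_ju_j^{-1}|a_j|^2\,b_j\beta b_j^\dagger ,$$
and the last sum has trace at most $\|K\|_*$. Hence $\varphi'_{R^n\tilde B}\le\lambda e^{2\Lambda}\rho_n\otimes\beta'$ for some state $\beta'$. Both claims now follow from the operator monotonicity of the logarithm. ∎

## III. Channel resources and fidelity

Our main estimate turns any linear constraint on $\mathcal L$, which concerns only mean values, into a constraint on the whole distribution of the referee's results.

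> **Fidelity lemma.** Let $H$ be Hermitian on $XB$, let $\theta\in\mathbb R^3$ be nonnegative, and suppose that
> $$\theta\cdot x+\operatorname{Tr}H\tau\ge G\qquad\text{for all }(\tau,x)\in\mathcal L.\tag{2}$$
> There is a constant $C>0$, depending only on the source, $H$ and $\theta$, such that for every $n$, every code and every $s\ge0$,
> $$\operatorname{Tr}\xi\,e^{-sH_n}\le\exp\!\big[-ns\,(G-\theta\cdot y)+Cns^2\big].\tag{3}$$

The argument has four steps. We extend (2) to arbitrary marginals on $R$ by adding a term $J$ to $H$. We record the constraints that a code places on its output. We tilt the output toward low distortion and show that its costs grow by only $O(ns)$. Finally we remove $J$.

*Extending the constraint.* For a state $\rho'$ of $R$ let
$$v(\rho')=\inf\{\theta\cdot x+\operatorname{Tr}H\mathcal P(\omega):\ (\omega,x)\in\mathcal K,\ \omega_R=\rho'\}.$$
This function is convex and at least $-\|H\|$. It is finite, as one sees by purifying $\rho'\otimes|0\rangle\langle0|$ with $A'$. For $\rho'=\rho$ that vector has zero cost, so $G\le v(\rho)\le\|H\|$.

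Since $\rho$ is an interior point of the state space, $v$ has a subgradient $-J$ there, and we may normalize it so that $\operatorname{Tr}\rho J=0$. With $H'=\mathcal P^\dagger(H)+J$, every $n$-letter vector then satisfies
$$\theta\cdot h(\varphi)+\langle\varphi|H'_n|\varphi\rangle\ge nG.\tag{4}$$

*Constraints on a code.* The left side of (3) is linear in $\xi$, so we may fix the shared randomness. Dilate Alice's instrument and Bob's channel, with environments $A'$ and $B'$. The message $k$ occurs with probability $p_k$, and when $p_k>0$ it leaves an $n$-letter vector $\varphi_k$. We claim that, for some states $\beta_k$,
$$\operatorname{rank}(\varphi_k)_{\tilde B}\le e^{n(q+E)},\qquad p_k(\varphi_k)_{R^n}\le\rho_n,\qquad p_k(\varphi_k)_{R^n\tilde B}\le e^{2nq}\rho_n\otimes\beta_k.\tag{5}$$

The first bound holds because $\tilde B$ is an isometric image of $MB_0$. For the others, note that before Bob acts, the unnormalized states of $R^nB_0$ belonging to the different $k$ sum to $\rho_n\otimes\chi$, where $\chi$ is Bob's half of the shared state. Each is therefore at most $\rho_n\otimes\chi$, which gives the second bound. Averaging over the Weyl unitaries of $M$ shows that
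$$Z_{YM}\le(\dim M)^2\,Z_Y\otimes\frac{1_M}{\dim M}$$
for every $Z\ge0$. Taking $Y=R^nB_0$ and applying Bob's isometry gives the third bound.

*Tilting.* Let $L=\|H'\|_*$ and $K=e^{-sH'_n/2}=(e^{-sH'/2})^{\otimes n}$. Then $\|K\|_*\le e^{nsL/2}$ and $\|K\varphi_k\|\ge e^{-nsL/2}$, so $\Lambda\le nsL$. Let $\varphi_{k,s}$ be the normalization of $K\varphi_k$. The filter lemma with $\alpha=\frac12$, together with (5), gives
$$
\begin{aligned}
h_1(\varphi_{k,s})&\le2nq-\ln p_k+2nsL,\\
h_2(\varphi_{k,s})&\le n(q+E)+2nsL,\\
h_3(\varphi_{k,s})&\le n(q+E)-\ln p_k+4nsL.
\end{aligned}
$$
Put $t=\theta_1+\theta_3$, $|\theta|=\theta_1+\theta_2+\theta_3$ and $Z_k(s)=\langle\varphi_k|e^{-sH'_n}|\varphi_k\rangle$. By (4),
$$
\begin{aligned}
\frac{d}{ds}\ln Z_k&=-\langle\varphi_{k,s}|H'_n|\varphi_{k,s}\rangle\\
&\le-n(G-\theta\cdot y)-t(nc+\ln p_k)+4|\theta|Lns.
\end{aligned}
$$
We integrate from $Z_k(0)=1$ and average over $k$. For $st\le1$, concavity gives $\sum_kp_k^{1-st}\le e^{ncst}$. Therefore
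$$\operatorname{Tr}\zeta\,e^{-sH'_n}\le\exp\!\big[-ns(G-\theta\cdot y)+2|\theta|Lns^2\big]\qquad(st\le1).\tag{6}$$

*Removing $J$.* The operators $J$ and $\mathcal P^\dagger(H)$ need not commute, so we compare exponentials one letter at a time. Let $Y_s=\mathcal P^\dagger(e^{-sH})$. The positive operators $Y_se^{-2sJ}Y_s$ and $e^{-2sH'}$ both equal $1-2sH'+O(s^2)$, and $\operatorname{Tr}\rho J=0$. Hence there are $C',s_0>0$, with $2s_0t\le1$, such that for $s\le s_0$
$$Y_se^{-2sJ}Y_s\le e^{C's^2}e^{-2sH'},\qquad\operatorname{Tr}\rho\,e^{2sJ}\le e^{C's^2}.$$
Tensor powers preserve the order of positive operators. Write $Y_s^{\otimes n}=e^{sJ_n}\cdot e^{-sJ_n}Y_s^{\otimes n}$. The Schwarz inequality and $\zeta_{R^n}=\rho_n$ then give
$$
\begin{aligned}
\operatorname{Tr}\xi e^{-sH_n}=\operatorname{Tr}\zeta\,Y_s^{\otimes n}
&\le\big(\operatorname{Tr}\zeta e^{2sJ_n}\big)^{1/2}\big(\operatorname{Tr}\zeta\,(Y_se^{-2sJ}Y_s)^{\otimes n}\big)^{1/2}\\
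&\le e^{C'ns^2}\big(\operatorname{Tr}\zeta e^{-2sH'_n}\big)^{1/2}.
\end{aligned}
$$
With (6), this proves (3) for $s\le s_0$ whenever $C\ge C'+4|\theta|L$.

For $s>s_0$, the left side of (3) is at most $e^{ns\|H\|}$, while $G-\theta\cdot y\le\|H\|$. So (3) holds there as well once $C\ge2\|H\|/s_0$. ∎

No property of the code other than (5) was used. In particular, $C$ does not depend on the size of the discarded systems.

## IV. Quantum coding

*The converse in (a).* Suppose $(\tau,y)\notin\mathcal L$. A separating hyperplane gives $\theta,H,G$ satisfying (2) with
$$\gamma=G-\theta\cdot y-\operatorname{Tr}H\tau>0.$$
Here $\theta\ge0$, because $\mathcal L$ is stable under increasing $x$. Hölder's inequality gives
$$F\le\operatorname{Tr}(\xi e^{-sH_n})\,(\operatorname{Tr}\tau e^{sH})^n,$$
and Hoeffding's lemma gives $\ln\operatorname{Tr}\tau e^{sH}\le s\operatorname{Tr}H\tau+s^2\|H\|^2/2$. Inserting (3) and optimizing over $s$,
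$$F\le\exp\!\big[-n\gamma^2/(4C+2\|H\|^2)\big].$$

*The converse in (b).* The pairs $(\Delta',x)$ such that $\Delta'\ge\operatorname{Tr}H\tau$ for some $(\tau,x)\in\mathcal L$ form a closed convex set. If $(\Delta,y)$ lies outside it, there are $\theta\ge0$, $b\ge0$ and $G$ such that (2) holds for the observable $bH$, with $\gamma=G-\theta\cdot y-b\Delta>0$. Markov's inequality and (3) give, for $\delta\ge0$ with $b\delta<\gamma$,
$$P(\Delta+\delta)\le\min_{s\ge0}e^{nsb(\Delta+\delta)}\operatorname{Tr}\xi e^{-sbH_n}\le\exp\!\big[-n(\gamma-b\delta)^2/4C\big].\tag{7}$$

*The direct parts.* The vectors that define $\mathcal K$ may have correlated letters and the wrong marginal on $R^n$, so they are not yet outputs of codes. The following fact, proved in the Appendix, removes both defects.

> **Decomposition lemma.** If $(\omega,x)\in\mathcal K$ and $\delta>0$, there are $N$ and a finite ensemble $\{p_z,\varphi_z\}$ of $N$-letter vectors with
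> $$\sum_zp_z(\varphi_z)_{R^NB^N}=\omega^{\otimes N},\qquad\sum_zp_z\,h(\varphi_z)\le N\big(x+(\delta,\delta,\delta)\big).$$

We also use two standard results.

- *Covering* [15]. Let a finite ensemble have Holevo information $\chi$, and let $\epsilon>0$. Draw $\lceil e^{m(\chi+\epsilon)}\rceil$ words of length $m$, with all letters independent. The expected trace distance between the uniform mixture of their states and the $m$th power of the average state tends to zero.
- *State splitting* [16]. Suppose Alice holds $A'\tilde B$ in many copies of a pure state of $R'A'\tilde B$. She can transfer $\tilde B$ to Bob with vanishing error, at any quantum rate above $\frac12I(R'{:}\tilde B)$ and any entanglement rate above $\frac12I(A'{:}\tilde B)$.

Let $(\tau,y)\in\mathcal L$ come from $(\omega,y)\in\mathcal K$ with $\omega_R=\rho$, and take the ensemble of the lemma. Set
$$
\begin{aligned}
Nc_0&=\sum_zp_zD\big((\varphi_z)_{R^N}\|\rho_N\big),\\
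Nq_0&=\tfrac12\sum_zp_zI(R^N{:}\tilde B)_z,\\
NE_0&=\tfrac12\sum_zp_zI(A'{:}\tilde B)_z .
\end{aligned}
$$
By (1), the vector $y_0$ of these rates is $\frac1N\sum_zp_zh(\varphi_z)\le y+(\delta,\delta,\delta)$.

For $m$ blocks, let the shared randomness select a covering codebook $\mathbf z(1),\mathbf z(2),\dots$ for the ensemble $\{p_z,(\varphi_z)_{R^N}\}$. The uniform superposition of the vectors $|k\rangle\otimes\varphi_{\mathbf z(k)}$ has, on average, a marginal on $R^{mN}$ close to $\rho_{mN}$. By Uhlmann's theorem Alice can prepare it, with vanishing average error, by acting on her input.

She then measures and sends $k$. If $\mathbf z(k)$ is typical, she applies state splitting to each group of blocks with a common value of $z$. Averaged over the codebook, the output approaches $\omega^{\otimes mN}$ in trace norm, so $F\to1$. The rates exceed $(c_0,q_0,E_0)$ by as little as we please. Other block lengths are handled by padding with dummy letters.

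It remains to exchange resources. Rates $(c',q',E')$ can simulate rates $(c'',q'',E'')$ whenever $y'\ge y''$ (compare [17]). There are two cases.

- If $c'\ge c''$, teleport an amount $u=\max(0,q''-q')$ and use any spare quantum rate to distribute entanglement. The first two inequalities guarantee enough bits and enough entanglement.
- If $c'<c''$, supply the missing bits by dense coding with $u=(c''-c')/2$ qubits, and again distribute entanglement with the spare quantum rate. The first inequality gives $u\le q'-q''$, and the third gives $E'+q'-q''-u\ge E''+u$.

Raising all three rates by $\delta$ adds $(3\delta,2\delta,3\delta)$ to $y$, which is more than we need. This proves (a).

The direct part of (b) follows from the law of large numbers for $\tau^{\otimes n}$. Since $P$ is linear in $\xi$, some fixed value of the shared randomness does at least as well as the average.

*Part (c).* The function $Q(\Delta)$ is the infimum of the rates $q$ at which unassisted codes have asymptotic expected distortion at most $\Delta$ per letter. We first check that
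$$Q(\Delta)=\min\{x_3:\ (\tau,x)\in\mathcal L,\ \operatorname{Tr}H\tau\le\Delta\}.\tag{8}$$
The dilated output of an unassisted code has $\varphi_{R^n}=\rho_n$ and $h\le n(2q,q,q)$. Since $\mathcal L$ is closed, this gives "$\ge$".

Conversely, $h_1\le2h_3$ and $h_2\le h_3$ show that $(\tau,x)\in\mathcal L$ implies $(\tau,(2x_3,x_3,x_3))\in\mathcal L$. The direct part above then applies, with the small classical and entanglement rates supplied by qubits. Fixing the best value of the shared randomness gives "$\le$".

By (8), $Q$ is convex and nonincreasing, so it has a subgradient $-b\le0$ at the given $\Delta$. Thus (2) holds with $\theta=(0,0,1)$, the observable $bH$, and $G=Q(\Delta)+b\Delta$. None of these depends on $q$. Equation (7), with $\delta=0$ and $\gamma=Q(\Delta)-q$, proves (c). ∎

Part (c) shows that tolerating any fixed failure probability saves at most $O(\sqrt n)$ qubits below $nQ(\Delta)$. This order cannot be improved in general, because classical sources with positive dispersion allow savings of that order [18].

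We close with three consequences and one limitation.

*Pure signals.* Let $H$ count wrong letters and take $\Delta=0$. For $c=E=0$, the threshold is the entropy of the average signal [1,2]. Below it, (b) strengthens the conclusion of [1]: for some $\delta>0$, even the probability that all but $\delta n$ letters are right is exponentially small. The theorem also gives a strong converse along the trade-off between qubits and bits [19].

*Mixed signals and channels.* Part (a) is an exponential strong converse, at the optimal rate, for visible coding of any finite mixed-state ensemble with shared randomness. The same holds for simulating any channel on a memoryless input, without feedback [20], with shared randomness and any given entanglement rate.

*Partially exchangeable states.* Suppose $X$ embeds in $X'X''$ with $X'\cong B$, and $\tau$ is supported where $X'B$ is symmetric, or where it is antisymmetric. For rates below the optimal value $S(\tau_B)$, Ref. [7] shows that the purified distance is asymptotically at least $1/(3\sqrt2)$. We show that the fidelity vanishes exponentially, for visible as well as blind coding.

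Given $(\tau,x)\in\mathcal L$, take the ensemble of the decomposition lemma and dilate $\mathcal P$. Each $\varphi_z$ becomes an eigenvector of the exchange of $X'^N$ and $B^N$. Let $Y$ denote everything except $X'^NB^NB'$. As in [7], purity, symmetry and strong subadditivity give
$$2S(\tilde B)=S(B^NB')+S(B^NY)\ge S(B^N)+S(B^NB'Y)=2S(X'^N).$$
Data processing then yields $h_3(\varphi_z)\ge-\operatorname{Tr}(\varphi_z)_{X'^N}\ln\tau_{X'}^{\otimes N}$, whose average is $NS(\tau_B)$. Hence $x_3\ge S(\tau_B)$, and (a) applies whenever $c+q+E<S(\tau_B)$.

The limitation concerns block fidelity without shared randomness. The converse in (a) applies to such codes too, but it meets their optimal rate only when randomness does not lower that rate, as in the last example. For the remaining ensembles we have not settled whether visible coding has a strong converse at the regularized entanglement of purification [6,7]. Parts (b) and (c) carry no such restriction.

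## V. Appendix

We prove the decomposition lemma. Let $d=\dim RB$. First suppose that $x=h(\varphi)/n$ and $\omega=\bar\varphi$ for a fixed $n$-letter vector $\varphi$, and that $\omega$ has eigenvalues $w_1>\dots>w_d>0$. We work in its eigenbasis.

Put $N=mn$ and $\Phi=\varphi^{\otimes m}$, and let $m\to\infty$. Constants may depend on $\varphi$ and $\rho$. We will filter out the collective fluctuations of $\Phi$ and then put in those of a tensor power of $\omega$.

**1. Removing the fluctuations.** By Schur–Weyl duality, $(\mathbb C^d)^{\otimes N}=\bigoplus_\lambda\mathcal Q_\lambda\otimes\mathcal S_\lambda$, where $\mathcal Q_\lambda$ and $\mathcal S_\lambda$ are irreducible representations of $GL(d)$ and of the permutation group. Let $\Gamma_{ij}$ be the sum of $|i\rangle\langle j|$ over the letters. Let the weight $\mu$ list the eigenvalues of the $\Gamma_{ii}$, and let
$$\mathcal N=\sum_{i<j}\Gamma_{ij}^\dagger\Gamma_{ij}.$$

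On the joint eigenspace of $(\lambda,\mu)$ we have $\lambda-\mu=\sum_ik_i(e_i-e_{i+1})$ with integers $k_i\ge0$. The height $k=\sum_ik_i$ vanishes exactly on highest-weight vectors. The Casimir operator $\sum_{ij}\Gamma_{ij}\Gamma_{ji}$ has the value $f(\lambda)=\sum_i\lambda_i(\lambda_i+d+1-2i)$, and by the commutation relations it also equals $f(\mu)+2\mathcal N$. So on this eigenspace
$$2\mathcal N=\sum_ik_i\big[(\lambda_i-\lambda_{i+1})+(\mu_i-\mu_{i+1})+2\big].$$
Since the $w_i$ are distinct, there is $g>0$ such that, for large $N$,
$$\mathcal N\ge gNk\qquad\text{whenever }|\mu-Nw|\le N^{2/3}.\tag{9}$$

Each $\Gamma_{ij}-Nw_i\delta_{ij}$ is a sum over the $m$ independent blocks of bounded terms with mean zero. Therefore $\mathcal N+|\mu-Nw|^2$ has expectation $O(N)$ in $\Phi$. There are only polynomially many pairs $(\lambda,\mu)$. By Markov's inequality and (9), $\Phi$ has a component $\Phi_0$ of inverse polynomial norm in some eigenspace $(\lambda^0,\mu^0)$ with $\mu^0=Nw+O(\sqrt N)$ and height $O(1)$.

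While the height is positive, (9) shows that some $\Gamma_{ij}$ with $i<j$ does not decrease the norm of this component. Applying it lowers the height and preserves $\lambda$. So there is a product $W$ of $O(1)$ raising operators for which $W\Phi_0$ is a highest-weight vector with $\|W\Phi_0\|\ge\|\Phi_0\|$. This vector is exactly the $(\lambda^0,\lambda^0)$ component of $W\Phi$, and $\lambda^0=Nw+O(\sqrt N)$.

Now let
$$\mathcal H=\mathcal N+\sum_i(\Gamma_{ii}-\lambda_i^0)^2,$$
and choose $C_1\ge1$ with $\|\mathcal H\|_*\le C_1N^2$. The kernel of $\mathcal H$ contains $W\Phi_0$. By (9), the spectral subspace $\mathcal H\le N^{2/3}$ is spanned by highest-weight vectors whose weights lie within $N^{1/3}$ of $\lambda^0$. With $T_r$ the Chebyshev polynomial of degree $r=\lceil N^{3/4}\rceil$, put
$$K=T_r\!\left(1+\frac{N^{2/3}-\mathcal H}{C_1N^2}\right)W .$$
The argument of $T_r$ has $\|\cdot\|_*$ norm at most 3. The Chebyshev recurrence then gives $\|K\|_*\le7^r\|W\|_*=e^{o(N)}$.

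The polynomial has modulus at most 1 where $\mathcal H\ge N^{2/3}$. On the kernel it is at least $e^{\Omega(N^{1/12})}$, because $T_r(1+u)\ge\frac12(1+\sqrt{2u})^r$. Hence $\|K\Phi\|\ge1$ for large $N$, and $K\Phi/\|K\Phi\|$ is within $o(1)$ of a unit vector
$$\Psi=\sum_\nu\sqrt{r_\nu}\,\Psi_\nu,\qquad|\nu|\le N^{1/3},\qquad\sum_i\nu_i=0.$$
Here $r_\nu$ is a probability distribution, and $\Psi_\nu$ is a unit highest-weight vector of weight $\lambda^0+\nu$.

**2. A decomposition of the tensor power.** Let $N'=N+\lceil N^{3/4}\rceil$. For a partition $\lambda$ of $N'$, let $\pi_\lambda$ be the highest-weight state of $\mathcal Q_\lambda$ tensored with the maximally mixed state of $\mathcal S_\lambda$. Write $\pi_\lambda^U=U^{\otimes N'}\pi_\lambda U^{\dagger\otimes N'}$.

For a unitary $V$, factor $\omega^{1/2}V=UT$, with $U$ unitary and $T$ upper triangular with diagonal entries $\sqrt{t_j}>0$. The operator $T^{\otimes N'}$ multiplies highest-weight vectors of weight $\lambda$ by $\prod_jt_j^{\lambda_j/2}$. By Schur's lemma, the Haar average of $\pi_\lambda^V$ is the maximally mixed state of $\mathcal Q_\lambda\otimes\mathcal S_\lambda$. Conjugating by $(\omega^{1/2})^{\otimes N'}$ gives
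$$\omega^{\otimes N'}=\sum_\lambda\int dV\,p(\lambda,V)\,\pi_\lambda^{U},\qquad p(\lambda,V)=\dim\mathcal Q_\lambda\,\dim\mathcal S_\lambda\prod_jt_j^{\lambda_j}.\tag{10}$$
The probability density $p$ is the one in Keyl's estimation scheme [21].

Let $\hat\lambda=\lambda/N'$ and $\bar t=\sum_jt_j$. Since $\operatorname{Tr}T^\dagger T=1$, the off-diagonal part of $T$ has squared Hilbert–Schmidt norm $1-\bar t$. The dimension of $\mathcal Q_\lambda$ is polynomial in $N$, and that of $\mathcal S_\lambda$ is at most the multinomial coefficient of $\lambda$. Pinsker's inequality therefore gives
$$p(\lambda,V)\le\operatorname{poly}(N)\exp\!\Big[-N'\Big(\tfrac12\|\hat\lambda-t/\bar t\|_1^2+1-\bar t\Big)\Big].$$
Put $\epsilon=N^{-2/5}$. The set $\mathcal G$ on which $\|\hat\lambda-t/\bar t\|_1\le\epsilon$ and $1-\bar t\le\epsilon^2$ then has probability $1-o(1)$.

On $\mathcal G$ we have $U^\dagger\omega U=TT^\dagger=\operatorname{diag}(\hat\lambda)+O(\epsilon)$. Comparing ordered eigenvalues shows that $\hat\lambda$ and $t$ both equal $w+O(\epsilon)$. It follows that $[\omega,U]=O(\epsilon)$, so the off-diagonal entries of $U$ are $O(\epsilon)$. Multiplying $U$ on the right by diagonal phases changes no $\pi_\lambda^U$, so we may assume $U=1+O(\epsilon)$.

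With $l_i=\lambda_i+d-i$, the dimension formulas of Weyl and Frobenius give
$$\dim\mathcal Q_\lambda\,\dim\mathcal S_\lambda\ \propto\ \frac{\prod_{i<j}(l_i-l_j)^2}{\prod_il_i!},$$
with a factor that depends only on $N'$ and $d$. Replace $\lambda$ by $\lambda+\nu$ on $\mathcal G$. The numerator changes by a factor $1+O(|\nu|/N)$. Each $t_i^{\lambda_i}/l_i!$ changes by a factor $N'^{-\nu_i}e^{O(\epsilon|\nu_i|)}$. Since $\sum_i\nu_i=0$ and $\epsilon|\nu|\le N^{-1/15}$, there is $\epsilon'=o(1)$ with
$$p(\lambda,V)\le(1+\epsilon')\,p(\lambda+\nu,V),\tag{11}$$
uniformly on $\mathcal G$ and in $\nu$.

**3. Restoring the fluctuations.** On $\mathcal G$, the difference $\lambda-\lambda^0=(N'-N)w+O(N^{3/5})$ is a partition of $N'-N$ for large $N$. Let $\eta_\lambda$ be a unit highest-weight vector of this weight on $N'-N$ new letters. Form
$$U^{\otimes N'}(\Psi\otimes\eta_\lambda)\tag{12}$$
and permute the letters uniformly at random. A tensor product of highest-weight vectors is again one. By Schur's lemma, the resulting state of the letters is $\sum_\nu r_\nu\pi^U_{\lambda+\nu}$.

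Integrate this over $\mathcal G$ with weight $p(\lambda,V)/(1+\epsilon')$. By (10) and (11) the result is at most $\omega^{\otimes N'}$, and it has trace $1-o(1)$. Thus $\omega^{\otimes N'}$ is exactly a mixture of the permuted vectors (12) and one remainder state of weight $o(1)$. We purify the remainder with $A'$ alone, so its entropies are $O(N)$. Carathéodory's theorem lets us take the mixture to be finite.

The vector (12) is within $o(1)$ of the normalization of $U^{\otimes N'}(K\otimes1)(\Phi\otimes\eta_\lambda)$. Here $\|U^{\otimes N'}\|_*\le e^{O(\epsilon N)}$, so $\Lambda=o(N)$ uniformly on $\mathcal G$. For each $Y$ in the filter lemma, the Rényi entropies of $\Phi\otimes\eta_\lambda$ are $mS_\alpha(\varphi_Y)+O(N^{3/4})$.

Apply part (i) of that lemma, letting first $m\to\infty$ and then $\alpha,\alpha'\to1$. Then apply Fannes' inequality, noting that all dimensions are $e^{O(N)}$. We find that (12) has
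$$S(Y)=mS(\varphi_Y)+o(N),$$
uniformly on $\mathcal G$. Permutations do not change these entropies.

The remaining term $\ell$ in (1) is linear, so its ensemble average is $-N'\operatorname{Tr}\omega_R\ln\rho$. The average cost is therefore $N'h(\varphi)/n+o(N)$, as required.

**4. General points of $\mathcal K$.** Let $(\omega,x)\in\mathcal K$. There are vectors whose average letter $\omega'$ is arbitrarily close to $\omega$, and whose cost per letter exceeds $x$ by arbitrarily little.

We can also make the spectrum of $\omega'$ positive and simple. To do so, take many copies of the vector and append a small fraction of letters in a state with strictly decreasing positive eigenvalues in an ordered eigenbasis of $\omega'$. Such letters, purified by $A'$, have bounded cost. Steps 1–3 then decompose some $\omega'^{\otimes N}$, and it remains to pass from $\omega'$ to $\omega$.

Let $\Pi$ project onto the support of $\omega$. As $\omega'\to\omega$, we can choose $0<u<1$ with $u\to1$ and $u^2\Pi\omega'\Pi\le\omega$. The channel
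$$\mathcal T(Z)=u^2\Pi Z\Pi+\operatorname{Tr}[(1-u^2\Pi)Z]\;\frac{\omega-u^2\Pi\omega'\Pi}{1-u^2\operatorname{Tr}\Pi\omega'}$$
maps $\omega'$ to $\omega$. Apply it to the letters one at a time, adding its environment to $A'$. This gives a decomposition of $\omega^{\otimes N}$.

One Kraus operator of $\mathcal T$ is $u\Pi$. So if the letter being processed has marginal $Z$, the state of $R^N\tilde B$ moves by at most $\sqrt{2(1-u\operatorname{Tr}\Pi Z)}$ in trace distance. By concavity, the ensemble average of this distance is at most
$$\eta=\sqrt{2(1-u\operatorname{Tr}\Pi\omega')},$$
which tends to zero.

The entropies in (1) are those of $R^N$, $\tilde B$ and $R^N\tilde B$. The marginal on the other letters and $B'$ is unchanged, so in each of these entropies only the conditional entropy of the processed letter can change. The Alicki–Fannes–Winter inequality [22], whose bound is concave and increasing, limits the average change to
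$$2\eta\ln d+(1+\eta)\ln(1+\eta)-\eta\ln\eta$$
per letter, independently of $N$. The average of $\ell/N$ changes by $\operatorname{Tr}(\omega'_R-\omega_R)\ln\rho$. Both quantities tend to zero as $\omega'\to\omega$, which proves the lemma. ∎
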